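\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\UHF}{\mathcal{Q}}
\newcommand{\Oi}{\mathcal{O}_{\infty}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

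\begin{document}
\title[Rigidity in finite nuclear dimension]{A rigidity theorem for C*-algebras of finite nuclear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Classification, non-simple C*-algebras, nuclear dimension, elementary subquotients}
\subjclass[2020]{Primary: 46L35}

\begin{abstract}
We determine which nondegenerate $*$-homomorphisms between separable C*-algebras of finite nuclear dimension are approximately unitarily equivalent to isomorphisms. They are those which induce (1) an isomorphism of Cuntz semigroups and (2) a $KK$-equivalence on every ideal. Nothing is assumed about the ideal lattice, the real rank, the stable rank or the UCT. The algebras may have elementary subquotients, so they need not absorb the Jiang--Su algebra $\JS$. The main step is a descent theorem which removes a tensor factor $\JS$.
\end{abstract}
\maketitle

\section*{INTRODUCTION}

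Elliott's classifications of AF-algebras \cite{El1} and of A$\mathbb{T}$-algebras of real rank zero \cite{El2} put no restriction on the ideal lattice. It was soon asked how far such theorems extend when infinite projections are allowed. Lin and Su \cite{LS} classified the real rank zero direct limits of generalized Toeplitz algebras by an invariant $V_*$, built from projections and hyponormal partial isometries. Lin \cite{Lin} replaced the compact operators in the building blocks by stabilized Cuntz algebras. Ruiz \cite{Ru} allowed more general purely infinite ideals and called the resulting limits $\mc{AE}$-algebras. He treated a subclass of those with real rank zero, using $V_*$ and total $K$-theory.

Since then, direct limit decompositions have given way to abstract hypotheses; see \cite{CGSTW} for the simple case. Schafhauser \cite{Sch} proved a rigidity theorem which needs no UCT: a unital embedding between simple separable nuclear $\JS$-stable C*-algebras is approximately unitarily equivalent to an isomorphism if it is a $KK$-equivalence and is bijective on traces. For arbitrary ideal lattices there is Kirchberg's classification of $\Oi$-stable algebras \cite{Ki,Ga3}, and the recent classification by traces of algebras that absorb the Razak--Jacelon algebra $\W$ \cite{O3}. All of these theorems concern $\JS$-stable algebras, which have no elementary subquotients. They therefore leave out $C(S^1)$, the Toeplitz algebra, the extensions used by Lin and Ruiz, and many AF-algebras. Results which do admit elementary subquotients, such as \cite{Ro,ERR,Ext}, require the algebras to have a special form. The abstract hypothesis common to all these classes is finite nuclear dimension \cite{WZ}. By \cite{O1}, the separable nuclear $\JS$-stable algebras are exactly the separable algebras of finite nuclear dimension without elementary subquotients.

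In this paper we prove rigidity for all separable C*-algebras of finite nuclear dimension (Theorem \ref{T:main}). \emph{A nondegenerate homomorphism $\theta\colon A\to B$ between such algebras is approximately, or equivalently asymptotically, unitarily equivalent to an isomorphism if and only if $\Cu(\theta)$ is an isomorphism and $\theta^{-1}(I)\to I$ is a $KK$-equivalence for every ideal $I$ of $B$.} The Cuntz semigroup can be replaced by the cone of traces, provided that elementary subquotients correspond. Like Whitehead's theorem in topology, the result starts from a given map. It does not construct one from an abstract isomorphism of invariants, but it turns any such construction into an isomorphism theorem. We use it in this way to characterize each unital AI-algebra, simple or not, among all separable C*-algebras. We also show that $V_*$ detects isomorphisms among all unital separable algebras with real rank zero, finite nuclear dimension and ideals satisfying the UCT.

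After tensoring with $\JS$, the conclusion follows fairly quickly from the $\Oi$-stable and $\W$-stable classifications, because $\JS$ contains a unital extension of $\Oi$ by $\W$. The main work is to remove the factor $\JS$ again (Theorem \ref{T:descent}). Induction along a composition series is not available, since every nonzero ideal may have both elementary and non-elementary subquotients. Instead we show that the central sequence algebra contains dimension drop algebras away from the elementary subquotients, and we perturb $\theta$ so that it is already surjective near them. The construction of central sequences builds on \cite{WZ,RT}, and on the solution in \cite{O2} of a problem of Kirchberg and R\o rdam \cite{KR}. The results that we take from the recent preprints \cite{O2,O3} are stated as Theorems \ref{Q:char} and \ref{Q:W}.

Section 1 fixes terminology and states the quoted results. Section 2 contains lemmas on paths of unitaries. Section 3 constructs the central sequences. Section 4 deals with the $\JS$-stabilization, and Section 5 proves the descent theorem. The main theorem and its consequences are in Section 6.

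\section{DEFINITIONS AND BASIC PROPERTIES}

\subsection{PRELIMINARIES}\label{S:prelim}
(1) Ideals are closed and two-sided, and homomorphisms are $*$-homomorphisms. A homomorphism $\theta\colon A\to B$ is \textbf{nondegenerate} if $\theta(A)B$ is dense in $B$. For an ideal $I$ of $B$ we write $I_A=\theta^{-1}(I)$. An algebra is \textbf{elementary} if it is isomorphic to the compact operators on a nonzero Hilbert space. The algebra $B^+$ is $B$ with a new unit adjoined.

(2) The algebra $\JS$ is the closure of an increasing union of unital prime dimension drop subalgebras. It satisfies $\JS\otimes\JS\cong\JS$, its flip is approximately inner, and its unitary group is connected \cite{JS}. The algebra $\W$ is simple and nuclear, has a unique tracial state and no unbounded densely finite trace, and is $KK$-contractible. We have $\W\otimes\UHF\cong\W\cong\W\otimes\W$, where $\UHF$ is the universal UHF-algebra \cite{Ja,EGLN}.

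(3) A \textbf{path over $B$} is a norm continuous family $(u_t)_{t\in[0,1]}$ of unitaries in $1+B$ with $u_0=1$. It \textbf{$\epsilon$-commutes} with a set $\mc F$ if $\norm{[u_t,a]}<\epsilon$ for all $t$ and all $a\in\mc F$. Asymptotic unitary equivalence is defined by such families indexed by $[0,\infty)$. Approximate unitary equivalence is defined by multiplier unitaries. If the domain is separable and $B$ is stable, then it follows from approximate Murray--von Neumann equivalence, and the unitaries can be taken in $1+B$ \cite[Section 3]{Ga1}.

(4) $T(A)$ is the compact Hausdorff cone of all lower semicontinuous traces $A_+\to[0,\infty]$. For exact $A$ it is naturally the cone of functionals on the Cuntz semigroup $\Cu(A)$ \cite{ERS}.

(5) We have $\dn B\le d$ if $\id_B$ is a point-norm limit of maps $\sum_{i=0}^d\eta_i\rho_i$. Here $F_i$ is finite dimensional, $\rho_i\colon B\to F_i$ is completely positive and contractive (c.p.c.), and $\eta_i\colon F_i\to B$ is c.p.c.\ of order zero. The bound passes to quotients, hereditary subalgebras, stabilizations, unitizations and direct limits, and $\dn C(K)=\dim K$ for compact metrizable $K$ \cite{WZ}.

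(6) Fix a free ultrafilter $\omega$ on $\mathbb N$. If $X\subset B$ is a closed subspace or the positive cone, $X_\omega$ denotes the set of elements of the ultrapower $B_\omega$ represented by sequences from $X$. A \textbf{condition} on elements $x_1,x_2,\dots$ of $B_\omega$ is a requirement $p(x_1,x_2,\dots)\in X_\omega$, where $p$ is a $*$-polynomial with coefficients in $B_\omega$. This includes equations and inequalities. We use two standard diagonal arguments.

\emph{Saturation} (Kirchberg's $\epsilon$-test). Suppose that every finite part of a countable family of conditions can be satisfied to arbitrary precision, by elements with prescribed norm bounds. Then the whole family can be satisfied exactly. The same holds for vectors in the ultrapower of a Hilbert module.

\emph{Reindexing.} Suppose that some elements satisfy conditions whose coefficients lie in $B$. Then any finitely many of these conditions hold to arbitrary precision at suitable coordinates. So we may select new coordinates, choosing the $n$th after the $n$th coordinates of countably many given elements. For example, elements of $B'\cap B_\omega$ can be replaced by elements which satisfy the same countably many conditions and commute with a given separable subset of $B_\omega$.

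(7) A path over $B_\omega$ lifts to a path over $\ell^\infty(B)$. Hence strict norm inequalities which hold along the path hold uniformly along suitable coordinate paths.

(8) Let $L$ be an ideal of $B$, let $L_0\subset L$ be a C*-subalgebra containing an approximate unit of $L$, and let $S\subset B_\omega$ be a separable C*-subalgebra containing $B$. Then there is a positive contraction $e\in(L_0)_\omega\cap S'$ which acts as a unit on $S\cap L_\omega$. We call $e$ a \textbf{quasicentral unit} for $L$ relative to $S$. If $S$ is not mentioned, then $S=B$.

\subsection{WEAK EQUIVALENCES}

\begin{definition}
A homomorphism $\theta\colon A\to B$ of separable nuclear C*-algebras is a \textbf{weak equivalence} if

(W1) $\tau\mapsto\tau\circ\theta$ is a bijection $T(B)\to T(A)$;

(W2) $I_A\to I$ is a $KK$-equivalence for every ideal $I$ of $B$; and

(W3) if $L\subset J$ are ideals of $B$ and $J_A/L_A$ is elementary, then so is $J/L$.

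\noindent It is \textbf{tight} if $I\mapsto I_A$ is an isomorphism of ideal lattices and the following holds: whenever one of $J_A/L_A$ and $J/L$ is elementary, so is the other, and the map between them takes minimal projections to minimal projections.
\end{definition}

A tight homomorphism is injective, and we often treat it as an inclusion.

\begin{lemma}\label{L:tight}
Let $\theta$ be a homomorphism of separable nuclear C*-algebras.

(1) If $\theta$ is a weak equivalence, then $\theta$ is tight.

(2) If $\Cu(\theta)$ is an isomorphism, then $\theta$ is tight and satisfies \textup{(W1)} and \textup{(W3)}.
\end{lemma}

\begin{proof}
The idempotents of $T(B)$ are the traces $\tau_I$ which vanish on an ideal $I$ and are infinite elsewhere. We have $\tau_I\circ\theta=\tau_{I_A}$, and $I\subset J$ if and only if $\tau_I+\tau_J=\tau_I$. So (W1) implies that $I\mapsto I_A$ is a lattice isomorphism.

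(1) If $J/L$ is elementary, then so is its simple subalgebra $J_A/L_A$. The converse is (W3). By (W2) and the Five Lemma, the map between them is an isomorphism on $K_0$. So it has multiplicity one.

(2) Condition (W1) follows from \ref{S:prelim}(4). By \cite{CRS}, each map $\Cu(J_A/L_A)\to\Cu(J/L)$ is an isomorphism. By Glimm's halving lemma, a simple algebra is elementary exactly when its Cuntz semigroup is $\{0,1,\dots,\infty\}$. Minimal projections then represent $1$.
\end{proof}

\subsection{QUOTED RESULTS}

\begin{theorem}[\cite{O2}]\label{Q:char}
A nonzero unital separable C*-algebra $C$ is $\JS$-stable if $C'\cap C_\omega$ has no characters.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1 and the paragraph after it]{O3}}]\label{Q:W}
Let $A$ and $B$ be separable and nuclear. Every isomorphism $T(B)\to T(A)$ of topological cones is induced, under the canonical identifications of trace cones, by an isomorphism $A\otimes\W\otimes\K\to B\otimes\W\otimes\K$.
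\end{theorem}

\begin{theorem}[Kirchberg, Dadarlat--Meyer, Gabe]\label{Q:O}
Let $\theta\colon A\to B$ be a homomorphism of separable nuclear C*-algebras. Suppose that $I\mapsto I_A$ is a lattice isomorphism and that \textup{(W2)} holds. Then $\theta\otimes\id_{\Oi\otimes\K}$ is approximately unitarily equivalent to an isomorphism.
\end{theorem}

Indeed, regard both algebras as algebras over their common primitive ideal space $X$. Then $\theta$ is invertible in $E(X)$ by \cite[Theorem 3.10]{DM}, and hence in $KK(X)$ by \cite[Theorem 6.2]{Ga2}. Since $\theta$ is $X$-full, the classification of algebras and of homomorphisms in \cite[Theorems F and G]{Ga3} applies.

\begin{theorem}[{\cite[Theorem B]{CGSTW}}]\label{Q:emb}
Let $N$ be unital, separable and nuclear and satisfy the UCT. Consider the invariant consisting of total $K$-theory with the class of the unit, Hausdorffized algebraic $K_1$, and tracial states. Every morphism from the invariant of $N$ to that of $\JS$ which sends the trace of $\JS$ to a faithful trace is induced by a unital embedding $N\to\JS$.
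\end{theorem}

\section{PERTURBATION LEMMAS}

All algebras called $A$ or $B$ in this section are separable.

\begin{definition}
Let $\theta\colon A\to B$ be a homomorphism and $X\subset B$ a closed subspace. An element $b\in B$ is \textbf{movable into $X$} if, for every finite $\mc F\subset A$ and every $\epsilon>0$, there is a path $(u_t)$ over $B$ which $\epsilon$-commutes with $\theta(\mc F)$ and satisfies $\dist(u_1^*bu_1,X)<\epsilon$.

We say that $\theta$ has \textbf{property (Z)} if, with respect to $\theta\otimes1\colon A\to B\otimes\JS$, the element $b\otimes1$ is movable into $\theta(A)\otimes\JS$ for every $b\in B$.
\end{definition}

The first lemma is a form of Elliott's intertwining argument.

\begin{lemma}\label{L:intertwine}
For each $n$, let $J_n$ be an ideal of $B$, and let $X_n$ be a function on homomorphisms $\varphi\colon A\to B$ of one of the forms
\[
X_n(\varphi)=\varphi(I)+L\qquad\text{or}\qquad X_n(\varphi)=\overline{\varphi(I)B},
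\]
where $I$ is an ideal of $A$ and $L$ is an ideal of $B$. Suppose that, for each $n$, every element of $J_n$ is movable into $X_n(\theta)$. Then $\theta$ is asymptotically unitarily equivalent to a homomorphism $\theta'$ with $J_n\subset X_n(\theta')$ for all $n$.
\end{lemma}

\begin{proof}
We have $X_n(\Ad(w)\circ\varphi)=wX_n(\varphi)w^*$, so the hypothesis passes to $\Ad(w)\circ\theta$. List the pairs $(b,n)$, with $b$ in a countable dense subset of $J_n$, so that each occurs infinitely often. Put $\theta_1=\theta$. Given $\theta_k$ and the $k$th pair $(b,n)$, choose a path $u^{(k)}$ which $\epsilon_k$-commutes with $\theta_k(\mc F_k)$ such that $\theta_{k+1}=\Ad(u^{(k)}_1)\circ\theta_k$ satisfies $\dist(b,X_n(\theta_{k+1}))<1/k$. This inequality persists for all homomorphisms which are close enough to $\theta_{k+1}$ on a certain finite set. So we can choose, as we go, increasing finite sets $\mc F_k$ with dense union and summable $\epsilon_k$ such that $\theta'=\lim\theta_k$ satisfies all these inequalities. Concatenating the paths gives the asymptotic equivalence.
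\end{proof}

\begin{lemma}\label{L:invariance}
Asymptotic unitary equivalence preserves the map $I\mapsto I_A$, tightness, and property \textup{(Z)}.
\end{lemma}

\begin{proof}
Only (Z) needs an argument. Let $\theta_t=\Ad(w_t)\circ\theta$ converge to $\theta'$. Given $\mc F$ and $b$, choose $s$ such that $\theta_t$ is close to $\theta'$ on $\mc F$ for all $t\ge s$. Property (Z) for $\theta_s$ moves $b\otimes1$ close to $(\theta_s\otimes\id)(y)$ for some $y\in A\otimes\JS$. Continue with the unitaries $w_sw_t^*\otimes1$, $t\ge s$. They almost commute with $\theta'(\mc F)\otimes1$ and carry this element to $(\theta_t\otimes\id)(y)$, which tends to $(\theta'\otimes\id)(y)$.
\end{proof}

\begin{lemma}\label{L:lift}
Let $L$ be an ideal of $B$ and let $\mc F\subset B$ be finite. Let $(v_t)$ be a path over $B/L$ which $\epsilon$-commutes with the image of $\mc F$. Then there are paths over $B$ which $\epsilon$-commute with $\mc F$ and whose images are arbitrarily close to $(v_t)$.
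\end{lemma}

\begin{proof}
Let $e$ be a quasicentral unit for $L$. The formula $\kappa(h\otimes(b+L))=h(1-e)b$ defines a homomorphism $\kappa\colon C_0((0,1],B/L)\to B_\omega$ which is also a $B$-bimodule map. Put $u_t=1+\kappa(s\mapsto v_{ts}-1)$. This path $\epsilon$-commutes with $\mc F$ and equals $(v_t)$ modulo $L_\omega$. Now apply \ref{S:prelim}(7).
\end{proof}

\begin{lemma}\label{L:commutator}
Let $A\subset B$ be a nondegenerate inclusion such that $A\otimes\K\to B\otimes\K$ is approximately unitarily equivalent to an isomorphism. Let $\mc F\subset M(A)$ be finite, let $b\in B$ and let $\epsilon>0$. Then there is a path $(u_t)$ over $B\otimes\JS$ which $\epsilon$-commutes with $\mc F\otimes1$ and satisfies $\dist(u_1^*(b\otimes1)u_1,A\otimes\JS)<\epsilon$. In particular, the inclusion has property \textup{(Z)}.
\end{lemma}

\begin{proof}
We find a path over $B_\omega\otimes\JS$ which commutes with $\mc F\otimes 1$ and moves $b\otimes1$ into $A_\omega\otimes1$. The lemma then follows from \ref{S:prelim}(7). We may assume that $A$ and $B$ are stable: apply the stable case to $b\otimes e_{11}$ and $(\mc F\otimes1)\cup\{1\otimes e_{11}\}$, and compress by $1\otimes e_{11}$.

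Write the inclusion as $\lim\Ad(w_n)\circ\beta$, with $\beta$ an isomorphism and $w_n\in1+B$. For large $m$ and $n$, the unitary $w_nw_m^*$ almost commutes with a given finite subset of $A$. If $x\in B$ and $w_n^*xw_n=\beta(a)$, then $w_mw_n^*xw_nw_m^*\to a$ as $m\to\infty$. Working coordinatewise, we get the following: for every separable $A_1\subset A_\omega$ and every $x\in B_\omega$, there is a unitary $w\in1+B_\omega$ which commutes with $A_1$ and satisfies $w^*xw\in A_\omega$.

Let $e\in A_\omega$ be a positive contraction which commutes with $\mc F$ and acts as a unit on $A$, and hence on $B$. Put $A_1=C^*(e,e\mc F)$. Choose $w$ as above for $x=b$, and then $w'$ for $x=w-1$. The unitary $a=w'^*ww'$ lies in $1+A_\omega$. So $v=wa^*$ satisfies $v^*bv\in A_\omega$.

Now $v$ is a multiplicative commutator in $C^+$, where $C=C^*(w-1,w'-1)$. Since $C^+\otimes\JS$ is $K_1$-injective \cite{Ji}, there is a path of unitaries $(v_t)$ in it from $1$ to $v\otimes1$. After dividing by its image in $\JS$, we may assume that it is a path over $C\otimes\JS$. As $e$ commutes with $C$, there is a homomorphism $\kappa\colon C_0((0,1],C\otimes\JS)\to B_\omega\otimes\JS$ with $\kappa(h\otimes c\otimes z)=h(e)c\otimes z$. Its range commutes with $\mc F\otimes1$, because $h(e)\mc F\subset A_1$. Put $u_t=1+\kappa(s\mapsto v_{ts}-1)$. Since $e$ acts as a unit on $b$, we have $u_1^*(b\otimes1)u_1=v^*bv\otimes1$.
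\end{proof}

\section{CENTRAL SEQUENCES}

A c.p.c.\ order zero map $\eta\colon F\to B$ has the form $\eta(x)=\eta(1)\pi(x)$, where $\pi\colon F\to B^{**}$ is a homomorphism commuting with $\eta(1)$. When $\delta>0$ has been fixed we write
\[
\hat\eta(x)=h_\delta(\eta(1))\pi(x)\in B,\qquad h_\delta(s)=\min(s/\delta,1).
\]
If $(e_{jk})$ are matrix units for a summand of $F$, then $\hat\eta(e_{11})$ acts as a unit on the hereditary subalgebra generated by $(\eta(e_{11})-\delta)_+$. The next two lemmas are variants of results in \cite{WZ,RT}.

\begin{lemma}\label{L:colours}
Let $B$ be separable with $\dn B\le d$, and let $\iota\colon B\to B_\omega$ be the inclusion.

(1) If $\Phi$ and $\iota-\Phi$ are completely positive maps $B\to B_\omega$, then $\Phi(ab)=a\Phi(b)=\Phi(a)b$.

(2) Let $\mc G\subset B$ be finite and $0<\delta<1/2$. There are a positive contraction $e\in B$, equal to $1$ if $B$ is unital, and maps $\rho_i,\eta_i$ as in \ref{S:prelim}(5), with the following properties. The map $\sum_i\eta_i\rho_i$ is within $\delta$ of the identity on $\mc G\cup\{e\}$, and the elements $c_i=\hat\eta_i\rho_i(e)$ satisfy
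\[
\norm{c_ib-\hat\eta_i\rho_i(b)}<\delta,\qquad\norm{bc_i-\hat\eta_i\rho_i(b)}<\delta\qquad(b\in\mc G).
\]
\end{lemma}

\begin{proof}
(1) Represent $B_\omega$ faithfully. By Arveson's Radon--Nikodym theorem \cite{Ar}, $\Phi$ is multiplication by an operator commuting with $B$.

(2) Choose $e$ with $\norm{eb-b},\norm{be-b}<\delta^2$ for $b\in\mc G$. A sequence of approximations gives c.p.c.\ maps $\Phi_i\colon B\to B_\omega$ with sum $\iota$. By (1), both $\Phi_i(e)b$ and $b\Phi_i(e)$ are within $\delta^2$ of $\Phi_i(b)$. Pass to a suitable coordinate and multiply by $k(\eta_i(1))$, where $k(s)=h_\delta(s)/s\le1/\delta$.
\end{proof}

\begin{lemma}\label{L:nochar}
Let $K$ be separable with $\dn K\le d$, and suppose that $K$ has no characters. For every positive contraction $w\in K_\omega$ there are contractions $y_1,\dots,y_{3(d+1)}\in K_\omega$ with $y_l^2=0$ and $w\le\sum_ly_l^*y_l$.
\end{lemma}

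\begin{proof}
By reindexing it is enough to treat $w\in K$. Take a sequence of approximations as in \ref{S:prelim}(5). We claim that the one-dimensional summands of the $F_i$ contribute nothing to $w$ in the limit. Otherwise, since summands of one $F_i$ have orthogonal images, we can select one such summand at each stage and obtain a map $\Phi(b)=\sigma(b)t$ as in Lemma \ref{L:colours}(1). Here $\sigma$ is a positive functional, $\sigma(w)>0$, and $0\ne t\in K_\omega$. Then $at=\sigma(aw)\sigma(w)^{-1}t$ for all $a\in K$. So $a\mapsto\sigma(aw)/\sigma(w)$ is a character, which is a contradiction.

Hence $w\le\sum_i\eta_i(p_i)$ in the limit, where $p_i$ is the unit of the sum of the other summands of $F_i$. Every integer $n\ge2$ is a sum of three integers between $0$ and $n/2$. So $p_i$ is a sum of three projections $v^*v$, with $v\in F_i$ and $v^2=0$. The corresponding elements $\eta_i(1)^{1/2}\pi_i(v)$ represent the $y_l$.
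\end{proof}

\begin{definition}
A \textbf{stratum} of $B$ is a pair of ideals $L\subset J$ such that $J/L$ is Morita equivalent to a commutative C*-algebra. A positive contraction $f\in B'\cap B_\omega$ \textbf{covers} the stratum if $(1-f)J\subset L_\omega$.

An \textbf{$m$-system} in a unital C*-algebra is a tuple $(f;x_1,\dots,x_m)$ of contractions with
\[
f\ge0,\qquad x_i^2=0,\qquad f+\sum_ix_i^*x_i\ge1.
\]
We call $f$ the \textbf{defect}. The system is \textbf{central} if $f$ commutes with every $x_i$. Two systems \textbf{commute} if they generate commuting C*-algebras.
\end{definition}

\begin{proposition}\label{P:system}
Let $B$ be unital and separable with $\dn B\le d$. There is a countable family $\mc S(B)$ of strata with the following property. Every positive contraction $f\in B'\cap B_\omega$ which covers all members of $\mc S(B)$ is the defect of a $3(d+1)^3$-system in $B'\cap B_\omega$.
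\end{proposition}

\begin{proof}
Apply Lemma \ref{L:colours}(2) to a sequence of pairs $(\mc G,\delta)$, where the sets $\mc G$ increase to a dense subset and $\delta\to0$. At each stage, for each $i$ and each summand of $F_i$ with matrix units $(e_{jk})$, put
\[
a=\eta_i(e_{11}),\qquad H=\her((a-\delta)_+).
\]
Let $K$ be the commutator ideal of $H$. Then $K$ has no characters and $\dn K\le d$. Let $J$ and $L$ be the ideals of $B$ generated by $H$ and $K$. Since $H\cap L=K$, the algebra $J/L$ is Morita equivalent to $H/K$. These pairs $(L,J)$ form $\mc S(B)$.

Let $f$ cover them, and fix a stage and an index $i$. Let $g\colon[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,1]$. For each summand, $(1-f)g(a)$ is a positive contraction in $H_\omega\cap L_\omega=K_\omega$. Lemma \ref{L:nochar} gives square-zero contractions $y_l\in K_\omega$ with $(1-f)g(a)\le\sum_ly_l^*y_l$. Put
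\[
\hat y_l=\sum_{\text{summands}}\ \sum_j\hat\eta_i(e_{j1})\,y_l\,\hat\eta_i(e_{1j}),\qquad x_{i,l}=c_i\hat y_l .
\]
The $\hat y_l$ are square-zero contractions which commute with $\hat\eta_i(F_i)$, and $\sum_l\hat y_l^*\hat y_l\ge(1-f)g(\eta_i(1))$. So $x_{i,l}^2=0$. For $b\in\mc G$, both $bx_{i,l}$ and $x_{i,l}b$ are within $\delta$ of $\hat\eta_i\rho_i(b)\hat y_l$. Moreover
\[
\sum_lx_{i,l}^*x_{i,l}\ge(1-f)\,c_i^2\,g(\eta_i(1))\ge(1-f)\bigl(\eta_i\rho_i(1)^2-4\delta^2\bigr),
\]
because $s^2\le g(s)+4\delta^2$. By operator convexity of the square, $\sum_i\eta_i\rho_i(1)^2\ge(1-\delta)^2/(d+1)$. List each $x_{i,l}$ exactly $d+1$ times. For the resulting $3(d+1)^3$ elements,
\[
\sum x^*x\ge(1-f)\bigl((1-\delta)^2-4(d+1)^2\delta^2\bigr).
\]
Saturation completes the proof.
\end{proof}

To use Theorem \ref{Q:char} away from the defect, we need the defect to be central. The following lemma achieves this at the cost of a fixed factor in the number of elements.

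\begin{lemma}\label{L:central}
Let $k\ge4$, and let $(f_j;x_{j,1},\dots,x_{j,m})$, $1\le j\le k$, be commuting $m$-systems. There are a positive contraction $f$ in the C*-algebra generated by $f_1,\dots,f_k$ (no unit is adjoined) and $4m$ square-zero contractions $X_{r,i}$, in the unital C*-algebra generated by the systems, such that
\[
\norm{[f,X_{r,i}]}\le4/k,\qquad f+\sum_{r,i}X_{r,i}^*X_{r,i}\ge1-3/k.
\]
\end{lemma}

\begin{proof}
In the commutative algebra $C^*(1,f_1,\dots,f_k)$ put
\[
\lambda_l=\max\bigl(l,\,k(1-f_l)\bigr),\qquad\lambda=\min_l\lambda_l,\qquad\lambda^{(j)}=\min_{l\ne j}\lambda_l,\qquad f=1-\lambda/k.
\]
Then $0\le f\le 1$, and $f$ vanishes wherever all $f_l$ do. Let $\phi\colon\mathbb R\to[0,1]$ be continuous, equal to $1$ on $[1,3]$ and to $0$ outside $(0,4)$. Put $\psi_j=\phi(\lambda^{(j)}-j)$. This element does not involve $f_j$, so it commutes with the $j$th system.

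We have $\lambda=\min(\lambda^{(j)},\lambda_j)$ and $\lambda_j\ge j$. So $j\le\lambda<j+4$ wherever $\psi_j\ne0$. In particular $\psi_j\psi_{j'}=0$ when $|j-j'|\ge4$. For $r\in\mathbb Z/4\mathbb Z$ put
\[
X_{r,i}=\sum_{j\equiv r}\psi_jx_{j,i}.
\]
The terms lie in the orthogonal algebras $\her(\psi_j)$, so $X_{r,i}$ is a square-zero contraction. The commutator $[\lambda,\psi_jx_{j,i}]$ also lies in $\her(\psi_j)$. It has norm at most $4$, because $\norm{(\lambda-j-2)\psi_j}\le2$. This proves the first estimate.

Next,
\[
\sum_{r,i}X_{r,i}^*X_{r,i}=\sum_j\psi_j^2\sum_ix_{j,i}^*x_{j,i}\ge\sum_j\psi_j^2(1-f_j),
\]
and the right side can be estimated pointwise. At a point where $\lambda<3$ we have $f\ge1-3/k$. At a point where $\lambda\ge3$, choose $l$ with $\lambda_l=\lambda$. The interval $[\lambda-3,\lambda-1]$ contains two of the integers $1,\dots,k$, so it contains one such integer $j\ne l$. Then $\lambda^{(j)}=\lambda$, and so $\psi_j=1$. Also $\lambda_j\ge\lambda>j$, which forces $k(1-f_j)=\lambda_j\ge\lambda$. So the right side is at least $\lambda/k=1-f$ at this point.
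\end{proof}

For a prime dimension drop algebra $Z$ put
\[
D(Z)=\{h\in C([0,1],Z):h(0)\in\C1\}.
\]
This is the unitization of the cone over $Z$. Let $\mathbf s\in D(Z)$ be the function $s\mapsto s1$.

\begin{lemma}\label{L:cone}
Let $(f_j;x_{j,1},\dots,x_{j,m})$, $j\ge1$, be commuting central $m$-systems, and let $C$ be the unital C*-algebra they generate. For every prime dimension drop algebra $Z$ there is a unital homomorphism $\mu\colon D(Z)\to C$ such that $1-\mu(\mathbf s)$ lies in the C*-algebra generated by the $f_j$.
\end{lemma}

\begin{proof}
We may assume $m\ge2$. Let $G$ be the universal unital C*-algebra generated by square-zero contractions $x_1,\dots,x_m$ with $\sum x_i^*x_i\ge1/2$. It is nonzero and has no characters. It maps unitally into the central sequence algebra of its infinite maximal tensor power. By Theorem \ref{Q:char}, that power is $\JS$-stable, and so it contains $Z$ unitally. Since $Z$ is semiprojective \cite{ELP}, there is a unital homomorphism $Z\to G^{\otimes_{\max}k}$ for some $k$.

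The element $f_j$ makes the unital algebra generated by the $j$th system a $C([0,1])$-algebra. The relations of $G$ hold in its restriction to $[0,1/2]$, and the ideal corresponding to $[0,1/2)$ embeds in that restriction. So there is a homomorphism $C_0([0,1/2))\otimes G\to C$ with $h\otimes1\mapsto h(f_j)$ and $h\otimes x_i\mapsto h(f_j)x_{j,i}$. These homomorphisms have commuting ranges. Together they give a homomorphism $C_0([0,1/2)^k)\otimes Z\to C$. Compose it with the map $C_0((0,1])\otimes Z\to C_0([0,1/2)^k)\otimes Z$ induced by $(t_j)\mapsto\prod_j(1-2t_j)$, and unitize. Then $\mu(\mathbf s)=\prod_{j\le k}(1-2f_j)_+$.
\end{proof}

Call a C*-subalgebra $\Omega\subset B_\omega$ \textbf{admissible} if it is the solution set of countably many conditions in one variable with coefficients in $B$. The next theorem says that an algebra of finite nuclear dimension is $\JS$-stable away from its strata.

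\begin{theorem}\label{T:cones}
Let $A\subset B$ be a unital inclusion of separable C*-algebras (possibly $A=B$), with $\dn A\le d$. Let $\Omega\subset A'\cap A_\omega$ be admissible in $B_\omega$. Suppose that each member of $\mc S(A)$ is covered by an element of $\Omega$. Then

(1) $A'\cap A_\omega$ contains a central $12(d+1)^3$-system with defect in $\Omega$; and

(2) for every prime dimension drop algebra $Z$ there is a unital homomorphism $\mu\colon D(Z)\to A'\cap A_\omega$ with $1-\mu(\mathbf s)\in\Omega$.
\end{theorem}

\begin{proof}
Let $g_n\in\Omega$ cover the $n$th stratum. The roots of $\sum2^{-n}g_n$ are an approximate unit for every $g_n$. By saturation there is a positive contraction $f\in\Omega$ with $fg_n=g_n$ for all $n$. Since $1-f=(1-f)(1-g_n)$, it covers every member of $\mc S(A)$. By Proposition \ref{P:system}, $f$ is the defect of a system in $A'\cap A_\omega$. Reindexing gives arbitrarily many commuting systems in $A'\cap A_\omega$ with defects in $\Omega$. Lemma \ref{L:central} and saturation now give (1). For (2), reindex the system in (1) to get a commuting sequence, and apply Lemma \ref{L:cone}.
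\end{proof}

\section{TENSORING WITH THE JIANG--SU ALGEBRA}

The paper \cite{O3} also contains a uniqueness theorem. We give a short direct proof of the form that we need, which is possible because our domain has finite nuclear dimension.

\begin{lemma}\label{L:Wunique}
Let $P$ and $Q$ be separable, with $\dn P\le d$ and with $Q$ stable and exact. Let $\varphi,\psi\colon P\to Q$ be homomorphisms with $\tau\circ\varphi=\tau\circ\psi$ for all $\tau\in T(Q)$. Then $\varphi\otimes\id_\W$ and $\psi\otimes\id_\W$ are approximately unitarily equivalent.
\end{lemma}

\begin{proof}
Since $\W\cong\UHF\otimes\W$, we may tensor $\varphi$ and $\psi$ with $\id_\UHF$ and assume that $Q$ is $\UHF$-stable. Put $R=M_2(Q)_\omega$ and $\pi=\varphi\oplus\psi$. Let $C$ be the quotient of $\pi(P)'\cap R$ by the annihilator of $\pi(P)$, and let $p,q\in C$ be the two diagonal projections. Every separable subalgebra of $C$ commutes with a unital copy of $\UHF$ in $C$. So the Murray--von Neumann semigroup $V(C)$ is uniquely divisible. For the same reason $\Cu(R)$ is almost unperforated.

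A projection $r\in M_n(C)$ defines a homomorphism $\pi_r\colon P\to M_n(R)$ by $\pi_r(a)=r(\pi(a)\otimes1_n)$. For $x=[r]$, put $\hat x(\lambda,a)=\lambda([\pi_r(a)])$, where $\lambda$ is a functional on $\Cu(R)$ and $a\in P_+$. This is additive in $x$. The functions belonging to $[p]$ and $[q]$ agree, by \ref{S:prelim}(4).

\emph{Step 1. If $\hat x\le\hat y$, then $x\le2(d+1)y$.} Let $x=[r]$ and $y=[r']$, and put $\alpha=\pi_r$ and $\beta=\pi_{r'}\oplus\pi_{r'}$. By \cite[Proposition 6.2]{ERS}, $\alpha(a)$ is Cuntz below $\beta(a)$ for all $a\in P_+$. Apply Lemma \ref{L:colours}(2) to $P$. For each summand of $F_i$ put $a=\eta_i(e_{11})$, and choose $w$ with $w^*w=\alpha((a-2\delta)_+)$ and $ww^*\in\her(\beta((a-\delta)_+))$. Put
\[
w_i=\sum_{\text{summands}}\ \sum_j\beta(\hat\eta_i(e_{j1}))\,w\,\alpha(\hat\eta_i(e_{1j})),\qquad v_i=\beta(c_i^{1/2})w_i.
\]
Then $w_i^*\beta(\hat\eta_i(z))w_i=\alpha\bigl((\eta_i(1)-2\delta)_+\hat\eta_i(z)\bigr)$ for $z\in F_i$, and this is within $2\delta\norm z$ of $\alpha(\eta_i(z))$. For $b\in\mc G$, the element $c_i^{1/2}bc_i^{1/2}$ is close to $\hat\eta_i\rho_i(b)$. So, with errors tending to $0$ with $\delta$,
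\[
\sum_iv_i^*\beta(b)v_i\approx\alpha(b)\quad(b\in\mc G),\qquad\sum_iv_i^*v_i\approx\alpha(e).
\]
By saturation there is a contraction $v$ with $v^*\beta^{\oplus(d+1)}(b)v=\alpha(b)$ for all $b\in P$. Such a $v$ intertwines the two homomorphisms, and $v^*v$ acts as a unit on $\alpha(P)$. So it implements the required subequivalence over $C$.

\emph{Step 2. If $\hat x\le\hat y$, then $tx\le y$ for all rational $t\in(0,1)$.} Suppose that this holds for one value $t$ and all $x,y$. Given $\hat x\le\hat y$, we have $\frac t2x\le\frac12y$. So $y=\frac t2x+y'$ with $y'\ge\frac12y$. Then $\hat y'\ge(1-\frac t2)\hat x$: subtract where $\hat y$ is finite, and note that $\hat y'$ is infinite where $\hat y$ is. Hence $t(1-\frac t2)x\le y'$. So the statement holds for $t+t(1-t)/2$. Starting from Step 1, these values increase to $1$.

\emph{Step 3.} Fix $m$ and put $x=\frac{2m}{2m+1}[p]$. By Step 2, $[p]=x+z_1$ and $[q]=x+z_2$ for some $z_1,z_2$. We have $2m\hat z_i\le\hat x$, so $mz_i\le x$ by Step 2.

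Let $j\colon\W\to\W\otimes\K$ be the corner embedding. The algebra $\W\otimes\K$ has a trace scaling flow (see \cite{KK,Na}). So there are homomorphisms $j_m\to j$ which multiply the trace by $(m+1)/m$. By the classification of homomorphisms on $\W$ \cite{Ro}, the maps $j^{\oplus(m+1)}$ and $j_m^{\oplus m}$ are approximately unitarily equivalent. Thus, given a finite subset of $\W$ and a tolerance, $j^{\oplus(m+1)}$ and $j^{\oplus m}$ are unitarily equivalent to within that tolerance when $m$ is large.

Tensor this equivalence with a projection of class $z_i$. Since $x$ contains $m$ copies of $z_i$, each of the maps $w\mapsto p\otimes w$ and $w\mapsto q\otimes w$ is, stably and to within the tolerance, unitarily equivalent to $w\mapsto r\otimes w$, where $[r]=x$. So these two maps $\W\to C\otimes\W$ are approximately Murray--von Neumann equivalent. Lift the implementing contractions to $(\pi(P)'\cap R)\otimes\W$ and pass to coordinates. This shows that $\varphi\otimes\id_\W$ and $\psi\otimes\id_\W$ are approximately Murray--von Neumann equivalent. Now use \ref{S:prelim}(3).
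\end{proof}

\begin{lemma}\label{L:N}
There is a unital extension $0\to\W\to N\to\Oi\to0$ such that $N$ embeds unitally in $\JS$.
\end{lemma}

\begin{proof}
The corona algebra $M(\W)/\W$ is purely infinite and simple; see \cite{LN}, where such extensions are studied. Let $N\subset M(\W)$ be the preimage of a unital copy of $\Oi$. Then $N$ is separable and nuclear and satisfies the UCT. The trace of $\W$ extends to a faithful tracial state of $N$. It is the only tracial state, since $\Oi$ has none. The unital map $\C\to N$ is therefore an isomorphism on $K$-theory and on traces, and hence on the invariant in Theorem \ref{Q:emb}. Compose its inverse with the morphism induced by $\C\to\JS$, and apply that theorem.
\end{proof}

\begin{theorem}\label{T:Z}
A nondegenerate weak equivalence $\theta\colon A\to B$ between separable C*-algebras of finite nuclear dimension has property \textup{(Z)}.
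\end{theorem}

\begin{proof}
The continuous bijection in (W1) is an isomorphism of compact cones. By Theorem \ref{Q:W}, $\theta\otimes\id_{\W\otimes\K}$ agrees on traces with an isomorphism. By Lemma \ref{L:Wunique} and $\W\otimes\W\cong\W$, it is approximately unitarily equivalent to an isomorphism. So is $\theta\otimes\id_{\Oi\otimes\K}$, by Theorem \ref{Q:O}. Hence Lemma \ref{L:commutator} applies to both $A\otimes\W\subset B\otimes\W$ and $A\otimes\Oi\subset B\otimes\Oi$.

Fix a finite set $\mc F\subset A$, an element $b\in B$ and $\epsilon>0$. Since $\Oi\otimes\JS\cong\Oi$, there is a path over $B\otimes\Oi$ which $\epsilon$-commutes with $\mc F\otimes1$ and moves $b\otimes1$ to within $\epsilon$ of $A\otimes\Oi$. Let $N$ be as in Lemma \ref{L:N}. By Lemma \ref{L:lift} there is a path $(u_t)$ over $B\otimes N$ which $\epsilon$-commutes with $\mc F\otimes1$ and satisfies
\[
\norm{u_1^*(b\otimes1)u_1-a-b'}<\epsilon
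\]
for some $a\in A\otimes N$ and $b'\in B\otimes\W$. The elements of $(\mc F\otimes1)\cup\{a\}$ are multipliers of $A\otimes\W$. So Lemma \ref{L:commutator} gives a path $(v_t)$ over $B\otimes\W\otimes\JS$ which $\epsilon$-commutes with them and moves $b'\otimes1$ to within $\epsilon$ of $A\otimes\W\otimes\JS$. The path $(u_t\otimes1)v_t$ then $2\epsilon$-commutes with $\mc F\otimes1\otimes1$ and moves $b\otimes1\otimes1$ to within $3\epsilon$ of $A\otimes N\otimes\JS$. Finally apply a unital embedding $N\otimes\JS\to\JS\otimes\JS\cong\JS$.
\end{proof}

\section{THE DESCENT THEOREM}

Until Theorem \ref{T:descent}, $A\subset B$ is a tight unital inclusion of separable C*-algebras of nuclear dimension at most $d$. Let $\mc S$ be the countable set of pairs $(L,J)$ of ideals of $B$ such that $(L,J)\in\mc S(B)$ or $(L_A,J_A)\in\mc S(A)$.

\subsection{ELEMENTARY SUBQUOTIENTS}

Fix $(L,J)\in\mc S$, and put $E=J/L$ and $E_0=J_A/L_A$. The inclusion $E_0\subset E$ need not be onto. We correct this by a parametrized form of Voiculescu's absorption argument; compare \cite{PPV}.

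\begin{lemma}\label{L:fields}
There are a locally compact metrizable space $Y$, whose compact subsets have dimension at most $d$, and separable Hilbert $C_0(Y)$-modules $\mc H_0\subset\mc H$, such that $E=\K(\mc H)$ and $E_0=\K(\mc H_0)$. The algebra $B$ acts on $\mc H$, and $A$ preserves $\mc H_0$. Let $\pi_y$ be the representation of $B$ on the fibre $\mc H(y)$. If $a\in A$ acts compactly on $\mc H_0(y)$, then $a\in J_A+(A\cap\ker\pi_y)$.
\end{lemma}

\begin{proof}
By tightness, $E_0$ and $E$ have the same Hausdorff primitive ideal space $Y$, all their fibres are elementary, and each $E_0(y)$ is hereditary in $E(y)$. The inclusion is $C_0(Y)$-linear, as can be checked in each fibre. By a partition of unity, $E_0$ consists of all $b\in E$ with $b(y)\in E_0(y)$ for every $y$. So $E_0$ is a full hereditary subalgebra of $E$, and both are Morita equivalent to $C_0(Y)$. This gives $\mc H$, and we put $\mc H_0=\overline{E_0\mc H}$. The dimension bound follows from \ref{S:prelim}(5).

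The ideal $J_A$ maps onto $\K(\mc H_0(y))$. So it remains to show that the kernel $I$ of the action of $A$ on $\mc H_0(y)$ lies in $A\cap\ker\pi_y$. The latter ideal is prime, by tightness. It contains $I\cap J_A$ but not $J_A$. Hence it contains $I$.
\end{proof}

Let $e\in(E_0)_\omega$ be a quasicentral unit for the ideal $E_0$ of $A/L_A$. It acts on the Hilbert $C_0(Y)_\omega$-module $\mc H_\omega$. It commutes with $A$, fixes $\mc H_0$, and has range in $(\mc H_0)_\omega$. Let $\mc V\subset\mc H_\omega$ be the closed submodule generated by the vectors $h(e)\xi$, where $\xi\in\mc H$ and $h\in C([0,1])$ with $h(1)=0$. It is invariant under $A$ and $e$, and it is orthogonal to every vector fixed by $e$.

\begin{lemma}\label{L:room}
For every finite $\Xi\subset\mc H$ there is an inner product preserving module map $V\colon\mc V\to\mc H_\omega$ which commutes with $A$, satisfies $eV=V$, and has range orthogonal to $\Xi$.
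\end{lemma}

\begin{proof}
The module $\mc V$ is generated by countably many vectors $\zeta_l=h_l(e)\xi_l$ with $\xi_l$ compactly supported. It suffices to find vectors $\zeta_l'\in\mc H_\omega$ with
\begin{equation}\label{E:room}
\ip{\zeta_l'}{a\zeta_m'}=\ip{\zeta_l}{a\zeta_m}\quad(a\in A),\qquad e\zeta_l'=\zeta_l',\qquad\ip{\xi}{\zeta_l'}=0\quad(\xi\in\Xi).
\end{equation}
Indeed, $V\zeta_l=\zeta_l'$ then defines $V$, and expanding the inner product of $aV\zeta-Va\zeta$ with itself gives zero. By saturation we need only solve \eqref{E:room} approximately, for $l,m\le n$ and for $a$ in a finite self-adjoint set $\mc F\ni1$. Represent $e$ by positive contractions $e_k\in E_0$, and put $\zeta_{l,k}=h_l(e_k)\xi_l$. Let $K\subset Y$ be a compact set supporting $\xi_1,\dots,\xi_n$. Fix a large integer $N$.

\emph{Claim.} For $\omega$-almost every $k$ and every $y\in K$ there are vectors $\kappa_l^j\in\mc H_0(y)$, $l\le n$, $j\le N$, such that for all $a\in\mc F$
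\begin{equation}\label{E:local}
\bigl|\ip{\kappa_l^j}{a\kappa_m^{j'}}-\delta_{jj'}\ip{\zeta_{l,k}}{a\zeta_{m,k}}(y)\bigr|<1/N,\qquad\|(1-e_k)\kappa_l^j\|<1/N.
\end{equation}

If not, choose points $y_k$ at which this fails, and let $y=\lim_\omega y_k$. Define a completely positive map $\sigma\colon A\to M_n$ by $\sigma(a)_{lm}=\lim_\omega\ip{\zeta_{l,k}}{a\zeta_{m,k}}(y_k)$. It vanishes on $J_A$, because $J_Ah_m(e)=0$. It vanishes on $A\cap\ker\pi_y$, because $a\zeta_m=h_m(e)a\xi_m$ and $\norm{(a\xi_m)(y_k)}\to0$ for such $a$. By Lemma \ref{L:fields}, $\sigma$ factors through the image of $A$ on $\mc H_0(y)$ modulo the compact operators. Apply the matrix form of Glimm's lemma \cite[Section 1.7]{BO} to $\sigma^{\oplus N}$. It gives vectors in $\mc H_0(y)$ whose matrix coefficients approximate $\sigma^{\oplus N}$ on $\mc F$; if $\sigma=0$ we take zero vectors. Extend them to sections in $\mc H_0$. These sections are fixed by $e$, so their values at $y_k$ satisfy \eqref{E:local} for almost every $k$. This contradiction proves the claim.

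Fix $k$ as in the claim. Near each point of $K$, \eqref{E:local} is satisfied by sections of $\mc H_0$. Since $\dim K\le d$, the resulting cover has a finite refinement which splits into $d+1$ disjoint families. So there are continuous functions $\phi_0,\dots,\phi_d\ge0$ on $K$ with $\sum\phi_i^2=1$ such that, on each support $K_i=\operatorname{supp}\phi_i$, \eqref{E:local} is satisfied by continuous sections $\kappa_{i,l}^j$.

We choose sections $\kappa_{i,l}$ over $K_i$, successively for $i=0,\dots,d$. The implied constants below do not depend on $N$ or $k$. At step $i$, call \emph{obstacles} the members of $\Xi$ and the sections $a\phi_{i'}\kappa_{i',l}$ with $i'<i$, $l\le n$ and $a\in\mc F$. Their number and their norms are $O(1)$. By \eqref{E:local}, for each $l$ the Gram matrix of $(\kappa_{i,l}^j)_{j\le N}$ has norm $O(1)$ at every point. Thus $\sum_j|\ip{v}{\kappa_{i,l}^j}|^2=O(1)$ for each obstacle $v$. So at each point of $K_i$ there is an index $j$ for which all inner products of the $\kappa_{i,l}^j$ with the obstacles are $O(N^{-1/2})$. Since $\dim K_i\le d$, there are continuous functions $\chi_j\ge0$ on $K_i$ with $\sum\chi_j^2=1$, such that $\chi_j$ is supported where $j$ is such an index, and at most $d+1$ of them are nonzero at any point. Put $\kappa_{i,l}=\sum_j\chi_j\kappa_{i,l}^j$.

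As $\sum_j\chi_j\le(d+1)^{1/2}$, the sections $\kappa_{i,l}$ have the required matrix coefficients, are fixed by $e_k$, and are orthogonal to the obstacles, all up to $O(N^{-1/2})$. Hence $\zeta_{l,k}'=\sum_i\phi_i\kappa_{i,l}$ solves \eqref{E:room} over $K$, at coordinate $k$, up to $O(N^{-1/2})$. Extend these sections to $Y$ and cut them off in a small neighbourhood of $K$. The estimates persist, because the $\zeta_{l,k}$ vanish outside $K$.
\end{proof}

\begin{proposition}\label{P:strata}
For $(L,J)\in\mc S$, every element of $J$ is movable into $J_A+L$.
\end{proposition}

\begin{proof}
Elements of $E$ are approximated by sums of rank one operators. By Lemma \ref{L:lift} and \ref{S:prelim}(7), it therefore suffices to prove the following. Given finite sets $\mc F=\mc F^*\subset A$ and $\Xi\subset\mc H$, there is a path $(u_t)$ over $E_\omega$ which almost commutes with $\mc F$, such that $u_1^*\xi$ is close to $(\mc H_0)_\omega$ for all $\xi\in\Xi$.

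Both $A$ and $e$ act as multipliers of $\K(\mc V)\subset E_\omega$. Choose $z$ from a quasicentral approximate unit of $\K(\mc V)$, so that $z$ almost commutes with $\mc F$ and $e$ and almost fixes $(1-e)\Xi$. Let $V$ be as in Lemma \ref{L:room}, and put $v=Vz^{1/2}\in E_\omega$. Then
\[
v^*v=z,\qquad ev=v,\qquad v^2=0,\qquad v^*\Xi=0,\qquad[a,v]=V[a,z^{1/2}]\quad(a\in A).
\]
So the path $u_t=\exp(\pi t(v^*-v)/2)$ almost commutes with $\mc F$. Expanding the exponential shows that, for $\xi\in\Xi$, the vector $u_1^*\xi$ differs from $\cos(\pi z^{1/2}/2)\xi$ by a vector in the range of $v$. The operator $\cos(\pi z^{1/2}/2)$ almost annihilates $(1-e)\xi$ and almost commutes with $e$. So $u_1^*\xi$ is close to the range of $e$, which lies in $(\mc H_0)_\omega$.
\end{proof}

\subsection{IDEALS}

\begin{proposition}\label{P:ideals}
Suppose that $A\subset B$ has property \textup{(Z)} and that $J=J_A+L$ for all $(L,J)\in\mc S$. Let $I$ be an ideal of $B$. Then every element of $I$ is movable into $X=\overline{I_AB}$.
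\end{proposition}

\begin{proof}
Since $X_\omega$ is a closed right ideal of $B_\omega$, the set
\[
\Omega=\{f\in B'\cap B_\omega: If\subset X_\omega\text{ and }If^*\subset X_\omega\}
\]
is an admissible C*-algebra. We check that it covers each $(L,J)\in\mc S(B)$. If $b\in I\cap J$, write $b=a+l$ with $a\in J_A$ and $l\in L$. Then $a\in(I+L)_A=I_A+L_A$. So $I\cap J\subset I_A+L$. Let $e_J$ be a quasicentral unit for $J$. For $b$ in a countable dense subset of $I$, write $be_J=a_b+l_b$ with $a_b\in(I_A)_\omega$ and $l_b\in L_\omega$. Let $e_L$ be a quasicentral unit for $L$ relative to the algebra generated by $B$, $e_J$ and the $l_b$. Put $f=e_J(1-e_L)$. Then $bf=a_b(1-e_L)\in X_\omega$, so $f\in\Omega$. Also $(1-f)J=e_LJ\subset L_\omega$.

Fix $b\in I$, a finite set $\mc F\subset A$ and $\epsilon>0$. By (Z) and \ref{S:prelim}(2), there are a prime dimension drop algebra $Z$ and a path $(U_t)$ over $B\otimes Z$ which $\epsilon$-commutes with $\mc F\otimes 1$ and moves $b\otimes1$ to within $\epsilon$ of $A\otimes Z$. Put $k(s)=U_s^*(b\otimes1)U_s$, so that $k\in I\otimes D(Z)$. Since $(A/I_A)\otimes Z\to(B/I)\otimes Z$ is isometric, there is $y\in I_A\otimes Z$ with $\norm{k(1)-y}<2\epsilon$.

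Theorem \ref{T:cones}(2), applied to $B$ and $\Omega$, gives a homomorphism $\tilde\mu\colon B\otimes D(Z)\to B_\omega$ with $\tilde\mu(x\otimes h)=x\mu(h)$ and $1-\mu(\mathbf s)\in\Omega$. The path $u_t=\tilde\mu(s\mapsto U_{ts})$ $\epsilon$-commutes with $\mc F$, and $u_1^*bu_1=\tilde\mu(k)$. The function $k-\mathbf sk(1)$ vanishes at $1$. So its image lies in the closed span of $I(1-\mu(\mathbf s))B_\omega$, which is contained in $X_\omega$. The image of $\mathbf sy$ lies in the closed span of $I_AB_\omega$, which is also contained in $X_\omega$. Hence $\dist(u_1^*bu_1,X_\omega)<2\epsilon$, and \ref{S:prelim}(7) applies.
\end{proof}

\subsection{SURJECTIVITY}

In this subsection, up to Theorem \ref{T:descent}, we assume that for all $(L,J)\in\mc S$
\begin{equation}\label{E:straight}
J=J_A+L,\qquad J=\overline{J_AB},\qquad L=\overline{L_AB}.
\end{equation}
The last two equations say that $J_A$ and $L_A$ contain approximate units of $J$ and $L$. For a separable unital C*-subalgebra $S\subset B_\omega$ put
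\[
\Omega(S)=\{f\in S'\cap A_\omega:fS\subset A_\omega\}.
\]
This is a C*-algebra. Membership of a positive $f\in A_\omega$ can be tested on a self-adjoint set of generators of $S$. Indeed, $fx\in A_\omega$ implies $f^{1/k}x\in A_\omega$, and $fx_1\cdots x_k=\prod_i(f^{1/k}x_i)$. Put $m=12(d+1)^3$.

\begin{lemma}\label{L:AB}
Let $S\subset B_\omega$ be a separable unital C*-subalgebra, and let $S_0\subset A_\omega$ be a separable self-adjoint set.

(1) There is an $m$-system in $S'\cap B_\omega$ with defect in $\Omega(S)$.

(2) There is a central $m$-system in $S_0'\cap A_\omega$ with defect in $\Omega(S)$.
\end{lemma}

\begin{proof}
Let $(L,J)\in\mc S$. By \eqref{E:straight} there is a quasicentral unit $e_J\in(J_A)_\omega$ for the ideal $J$ of $B$. For $b$ in a countable dense subset of $B$, write $e_Jb=a_b+l_b$ with $a_b\in(J_A)_\omega$ and $l_b\in L_\omega$. Let $e_L\in(L_A)_\omega$ be a quasicentral unit for $L$ relative to the algebra generated by $B$, $e_J$ and the $l_b$. Put $f=(1-e_L)e_J$. Then $fb=(1-e_L)a_b\in A_\omega$, so $f\in\Omega(B)$. Since $(1-f)x=e_Lx$ for $x\in J$, the element $f$ covers $(L,J)$ in $B$ and $(L_A,J_A)$ in $A$.

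The algebra $\Omega(B)$ is admissible. Theorem \ref{T:cones}(1), applied to $B$ and to $A$, proves (1) and (2) for $S=B$ and $S_0=A$. The general case follows by reindexing. Namely, represent dense sequences of $S$ and $S_0$ by sequences in $B$ and $A$, and at coordinate $n$ impose the conditions, to within $1/n$, for the $n$th coordinates of their first $n$ members.
\end{proof}

The systems in (1) commute with all of $S$, and those in (2) lie in $A_\omega$. We now splice them.

\begin{lemma}\label{L:splice}
Let $S\subset B_\omega$ be a separable unital C*-subalgebra. There is a central $2m$-system in $S'\cap B_\omega$, with defect $f$, such that the C*-algebra $S^\sharp$ generated by $S$ and the system satisfies
\[
f\in\Omega(S^\sharp),\qquad S\cap\Omega(S)\subset\Omega(S^\sharp).
\]
\end{lemma}

\begin{proof}
Apply saturation to an approximate unit of $S\cap\Omega(S)$. This gives a positive contraction $g\in\Omega(S)$ which acts as a unit on $S\cap\Omega(S)$. Put $S_1=C^*(S,g)$, so that $g\in\Omega(S_1)$. By Lemma \ref{L:AB}(1) there is an $m$-system $(f';y_1,\dots,y_m)$ in $S_1'\cap B_\omega$ with $f'\in\Omega(S_1)$. Put
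\[
h=1-(1-g)(1-f')\in\Omega(S_1).
\]
The set $hS\subset A_\omega$ is separable and self-adjoint, and it contains $h$. By Lemma \ref{L:AB}(2) there is a central $m$-system $(f;z_1,\dots,z_m)$ in $(hS)'\cap A_\omega$ with $f\in\Omega(C^*(S_1,f',y_1,\dots,y_m))$.

Consider the $2m$ square-zero contractions $(1-g)^{1/2}y_i$ and $h^{1/2}z_i$. They commute with $f$. They commute with $S$; for the second group, note that $z_i$ commutes with $h^{1/2}S\subset\overline{hS}$. The sum of the elements $x^*x$ over them is at least
\[
(1-g)(1-f')+h(1-f)=1-hf\ge1-f.
\]
So they form a central system with defect $f$. The element $f$ multiplies each generator of $S^\sharp$ into $A_\omega$, so $f\in\Omega(S^\sharp)$. Finally, a positive element of $S\cap\Omega(S)$ commutes with the new system and annihilates $(1-g)^{1/2}y_i$. The remaining new generators lie in $A_\omega$. So that element belongs to $\Omega(S^\sharp)$.
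\end{proof}

\begin{proposition}\label{P:onto}
Suppose that $A\subset B$ has property \textup{(Z)} and satisfies \eqref{E:straight}. Then every element of $B$ is movable into $A$.
\end{proposition}

\begin{proof}
Fix $b\in B$, a finite set $\mc F\subset A$ and $\epsilon>0$. By (Z) and \ref{S:prelim}(2) we can find a prime dimension drop algebra $Z\subset\JS$, an element $y\in A\otimes Z$, a path $(U_t)$ over $B\otimes Z$ which $\epsilon$-commutes with $\mc F\otimes1$, and a path $(W_t)$ over $Z\otimes Z$, such that
\begin{equation}\label{E:flip}
\norm{U_1^*(b\otimes1)U_1-y}<\epsilon,\qquad\norm{(1\otimes W_1)^*y_{13}(1\otimes W_1)-y_{12}}<\epsilon.
\end{equation}
Here $y_{12}$ and $y_{13}$ are the two copies of $y$ in $A\otimes Z\otimes Z$.

By repeated use of Lemma \ref{L:AB}(2), and then Lemma \ref{L:cone}, there is a unital homomorphism $\mu\colon D(Z)\to A'\cap A_\omega$ with $1-\mu(\mathbf s)\in\Omega(B)$. Put $S_0=C^*(B,\mu(D(Z)))$. Then $1-\mu(\mathbf s)\in S_0\cap\Omega(S_0)$. Define $S_{n+1}=S_n^\sharp$ by Lemma \ref{L:splice}, and let $S$ be the closure of $\bigcup S_n$. The systems so obtained commute with each other and with $S_0$. Their defects lie in $\Omega(S)$, and so does $1-\mu(\mathbf s)$. Lemma \ref{L:cone} gives a unital homomorphism $\nu\colon D(Z)\to S_0'\cap S$ with $1-\nu(\mathbf s)\in\Omega(S)$. Consequently, \emph{the ideal $\mc J$ of $S$ generated by $1-\mu(\mathbf s)$ and $1-\nu(\mathbf s)$ is contained in $A_\omega$.}

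Multiplication gives homomorphisms
\[
\Phi\colon B\otimes D(Z)\to S,\qquad\Psi\colon A\otimes D(Z)\otimes D(Z)\to S,
\]
with $\Phi(x\otimes h)=x\nu(h)$ and $\Psi(a\otimes h\otimes h')=a\mu(h)\nu(h')$. Put
\[
u_t=\Phi(s\mapsto U_{ts})\;\Psi\bigl((s,s')\mapsto1\otimes W_{tss'}\bigr).
\]
The second factor commutes with $A$, so $(u_t)$ is a path which $\epsilon$-commutes with $\mc F$. Modulo $\mc J$, the maps $\Phi$ and $\Psi$ factor through evaluation at $1$ and at $(1,1)$. The induced maps send $y$ and $y_{13}$, respectively, to the same element of $S/\mc J$. By \eqref{E:flip}, the image of $u_1^*bu_1$ in $S/\mc J$ is within $2\epsilon$ of the image of $y_{12}$. The latter is also the image of $\Psi((\mathbf sy)\otimes1)$, which lies in $A_\omega$. Since $\mc J\subset A_\omega$, we get $\dist(u_1^*bu_1,A_\omega)<2\epsilon$. Now apply \ref{S:prelim}(7).
\end{proof}

\begin{theorem}[Descent]\label{T:descent}
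Let $A$ and $B$ be separable C*-algebras of finite nuclear dimension. Let $\theta\colon A\to B$ be a nondegenerate tight homomorphism with property \textup{(Z)}. Then $\theta$ is asymptotically unitarily equivalent to an isomorphism.
\end{theorem}

\begin{proof}
First suppose that $\theta$ is a unital map of unital algebras. We replace $\theta$ three times by an asymptotically unitarily equivalent map, using Lemma \ref{L:intertwine}. By Lemma \ref{L:invariance}, this changes neither the hypotheses nor the family $\mc S$.

By Proposition \ref{P:strata} we can arrange that $J=\theta(J_A)+L$ for all $(L,J)\in\mc S$. Next we apply Proposition \ref{P:ideals} to the countably many ideals which occur in $\mc S$. In this application of Lemma \ref{L:intertwine} we keep the previous requirements on the list; for them the constant path works. We obtain \eqref{E:straight}. Finally, Proposition \ref{P:onto} allows us to make $\theta$ surjective. A tight surjective homomorphism is an isomorphism.

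In general, pass to $A^+\subset B^+$. Property (Z) is inherited. An ideal of $B^+$ which is not contained in $B$ has the form $I+\C(1-b)$, where $I$ is an ideal of $B$ and $b$ lifts a unit of $B/I$ (the zero quotient is allowed). Such an ideal is determined by $I$. Since $A/I_A\subset B/I$ is nondegenerate, one of these algebras is unital exactly when the other is, and then their units agree. So the ideal lattices of $A^+$ and $B^+$ correspond. The only new simple subquotient is $\C$, so the inclusion is tight. Apply the unital case, divide the unitaries by their scalar parts, and restrict to $A$.
\end{proof}

\section{A RIGIDITY RESULT}

\begin{theorem}[Rigidity Theorem]\label{T:main}
Let $A$ and $B$ be separable C*-algebras of finite nuclear dimension, and let $\theta\colon A\to B$ be a nondegenerate homomorphism. The following are equivalent.

(1) $\theta$ is asymptotically unitarily equivalent to an isomorphism.

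(2) $\theta$ is approximately unitarily equivalent to an isomorphism.

(3) $\Cu(\theta)$ is an isomorphism, and $\theta^{-1}(I)\to I$ is a $KK$-equivalence for every ideal $I$ of $B$.

(4) $\theta$ is a weak equivalence.
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies that $\Cu(\theta)$ is an isomorphism. Under (1), each map $I_A\to I$ is homotopic to an isomorphism. So (1) implies (3). By Lemma \ref{L:tight}(2), (3) implies (4).

Under (4), $\theta$ is tight by Lemma \ref{L:tight}(1) and has property (Z) by Theorem \ref{T:Z}. Under (2), $\theta$ is tight by Lemma \ref{L:tight}(2) and has property (Z) by Lemma \ref{L:commutator}. In both cases Theorem \ref{T:descent} gives (1).
\end{proof}

If the ideals of $A$ and $B$ satisfy the UCT, then (W2) says only that $K_*(I_A)\to K_*(I)$ is an isomorphism for every $I$.

\begin{corollary}\label{C:stable}
Two separable C*-algebras of finite nuclear dimension are stably isomorphic if and only if there is a weak equivalence between their stabilizations.
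\end{corollary}

\begin{proof}
Let $\theta\colon A\to B$ be any weak equivalence between such algebras, and let $B_0$ be the hereditary subalgebra generated by $\theta(A)$. It is full, so $B_0\to B$ is a weak equivalence. Hence $A\to B_0$ is a nondegenerate weak equivalence. By Theorem \ref{T:main}, $A\cong B_0$, and $B_0$ is stably isomorphic to $B$. The converse is clear.
\end{proof}

The next corollary applies to every unital AI-algebra $P$. No direct limit decomposition is assumed for $B$.

\begin{corollary}\label{C:AI}
Let $P$ be a unital direct limit of a sequence of one-dimensional noncommutative CW complexes with trivial $K_1$. A unital separable C*-algebra $B$ is isomorphic to $P$ if and only if

(1) $B$ has finite nuclear dimension and stable rank one;

(2) $K_1(B)=0$ and all ideals of $B$ satisfy the UCT; and

(3) $(\Cu(B),[1])\cong(\Cu(P),[1])$.
\end{corollary}

\begin{proof}
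The algebra $P$ has properties (1) and (2). Conversely, let $B$ satisfy (1)--(3). By Robert's theorem \cite{Ro}, every unit-preserving Cuntz semigroup morphism from $P$ to a unital algebra of stable rank one is induced by a homomorphism. So the isomorphism in (3) is induced by some $\theta\colon P\to B$, which is unital because $B$ is finite.

For an ideal $I$ of $B$, the map $P/\theta^{-1}(I)\to B/I$ is an isomorphism on Cuntz semigroups \cite{CRS}. Both algebras are unital with stable rank one, so their Murray--von Neumann semigroups are the compact parts of their Cuntz semigroups \cite{BC}. The map is therefore an isomorphism on $K_0$. Both $K_1$-groups vanish, since unitaries lift from quotients of algebras of stable rank one. All of this includes the case $I=0$. By the Five Lemma, $\theta^{-1}(I)\to I$ is an isomorphism on $K$-theory. Now apply the UCT and Theorem \ref{T:main}.
\end{proof}

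Recall from \cite{LS,Ru} that $k(A)_+$ is the semigroup of stable homotopy classes of hyponormal partial isometries $u$ in matrices over $A$, and that it contains $K_1(A)$. The invariant $V_*(A)$ is the set of triples $([u^*u],[u],[u^*u-uu^*])$ in $V(A)\oplus k(A)_+\oplus V(A)$. An isomorphism of this invariant is bijective on $V$, on $k(\,\cdot\,)_+$ and on triples.

\begin{corollary}\label{C:rr0}
Let $A$ and $B$ be unital separable C*-algebras of real rank zero and finite nuclear dimension, and let $\theta\colon A\to B$ be a unital homomorphism. Then $\theta$ is asymptotically unitarily equivalent to an isomorphism in each of the following cases.

(1) All ideals of $A$ and $B$ satisfy the UCT, and $V_*(\theta)$ is an isomorphism.

(2) $\theta$ is a homotopy equivalence.
\end{corollary}

\begin{proof}
In both cases $V(\theta)$ is an isomorphism. In real rank zero, every Cuntz class is the supremum of an increasing sequence of classes of projections, and these are ordered as in $V$. So $\Cu(\theta)$ is an isomorphism. It remains to check (W2).

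(1) Each ideal has an approximate unit of projections, so $K_0(I_A)\to K_0(I)$ is an isomorphism. Since projections lift from quotients, $K_1(I_A)$ and $K_1(I)$ embed in $K_1(A)$ and $K_1(B)$. As $K_1(\theta)$ is injective, so is $K_1(I_A)\to K_1(I)$. A nonzero class in $K_1(I)$ is represented by a unitary $v$ in a corner $qM_n(I)q$. The triple $([q],[v],0)$ is the image of the triple of some $u$. Then $u^*u=uu^*$, and $\theta(u^*u)$ is equivalent to $q$. So $u$ is a partial unitary over $I_A$, and its class maps to $[v]$. Now use the UCT.

(2) Ideals are generated by projections, and homotopic projections are equivalent. So a homotopy of endomorphisms which starts at the identity preserves every ideal. It follows that $\theta$ and its homotopy inverse restrict to inverse homotopy equivalences between $I_A$ and $I$.
\end{proof}

\begin{remark}
Every $\mc{AE}$-algebra, and every direct limit of generalized Toeplitz algebras, has finite nuclear dimension. This follows from the bounds for Kirchberg algebras, extensions and direct limits in \cite{WZ}. The ideals of such an algebra are limits of ideals of building blocks, so they satisfy the UCT. Thus Theorem \ref{T:main} applies to all these algebras, with no restriction on real rank or on torsion. When the real rank is zero, Corollary \ref{C:rr0} shows that total $K$-theory is not needed to recognize whether a given unital homomorphism is equivalent to an isomorphism.
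\end{remark}

\begin{remark}
Condition (W3) cannot be omitted, as the unital map $\C\to\JS$ shows. More generally, $A\to A\otimes\JS$ always satisfies (W1) and (W2), and it satisfies (W3) exactly when $A$ has no elementary subquotients. For this map Theorem \ref{T:main} reduces to the $\JS$-stability theorem conjectured in \cite{RT} and proved in \cite{O1}.
\end{remark}

\end{document}
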